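\documentclass[11pt,oneside,reqno]{amsart}

\usepackage[a4paper, total={450pt,675pt}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[A short proof of the wave kernel estimates]{A short proof of the wave kernel estimates\\ on symmetric spaces $G/K$ with $G$ complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of H.-W.~Zhang's endpoint estimates for the wave kernel on noncompact symmetric spaces $G/K$ of any rank with $G$ complex. The kernel is written as a one-dimensional integral of the explicit Poisson kernel. Taking absolute values gives the large time decay well inside the light cone, and one integration by parts gives all the remaining cases. No frequency decomposition, stationary phase analysis or parametrix is needed. We also recover the dispersive estimates in their full range.
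\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to simplify the proof of the kernel and dispersive estimates for the wave equation
\begin{align*}
\partial_t^2u(t,x)-\Delta u(t,x)=0
\end{align*}
on a noncompact symmetric space $X=G/K$ with $G$ complex. In Euclidean space, such estimates are the starting point for Strichartz inequalities and for the semilinear theory, see \cite{GiVe1995,KeTa1998}.

In negative curvature, they were obtained on hyperbolic spaces \cite{Tat2001,APV2012,AnPi2014} and on Damek-Ricci spaces \cite{APV2015}. In higher rank, sharp estimates are due to Zhang \cite{Zha2021} for $G$ complex, and to Anker and Zhang \cite{AnZh2024} in general. For the shifted equation, which we do not consider, see \cite{KuSo2025}, as well as the proof of Tataru's estimates by Bessel potentials in \cite{WaZh2022}.

Let $d\ge3$ be the dimension of $X$ and $\rho$ the half sum of positive roots, counted with multiplicities. Fix $\wt\rho\ge|\rho|$ and set $D=\sqrt{-\Delta}$ and $\wt D=\sqrt{-\Delta-|\rho|^2+\wt\rho^{\,2}}$. As in \cite{Zha2021}, we study the operators
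\begin{align*}
W_t^\sigma=\wt D^{-\sigma}e^{itD}
\qquad\textnormal{and}\qquad
\wt W_t^\sigma=\gamma(\sigma)\,W_t^\sigma,
\qquad\textnormal{where}\quad
\gamma(\sigma)=\frac{e^{\sigma^2}}{\Gamma(\frac{d+1}2-\sigma)}.
\end{align*}
Write $\wt\omega_t^\sigma$ for the convolution kernel of $\wt W_t^\sigma$, and $H_x\in\overline{\mathfrak a^+}$ for the radial component of $x$ in the Cartan decomposition. The following statement is the main theorem of \cite{Zha2021}.

\begin{theorem}[Pointwise kernel estimates]\label{main}
There exists $N\in\mathbb N$ such that, for all $\sigma\in\mathbb C$ with $\re\sigma=\frac{d+1}2$ and all $x\in X$,
\begin{align*}
|\wt\omega_t^\sigma(x)|\lesssim(1+|H_x|)^Ne^{-\langle\rho,H_x\rangle}
\begin{cases}
|t|^{-\frac{d-1}2}\qquad&\textnormal{if}\quad0<|t|<1,\\
|t|^{-\frac d2}\qquad&\textnormal{if}\quad|t|\ge1.
\end{cases}
\end{align*}
The implied constant depends only on $X$ and $\wt\rho$.
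\end{theorem}

\begin{remark}\label{sphere}
The kernel is continuous off the sphere $|H_x|=|t|$. The operator does not determine its values on this null set. We prove the estimates at every point for the continuous kernels of $\wt W_t^\sigma e^{-\eps D}$, uniformly in $0<\eps\le1$. On the sphere, they therefore hold for any cluster value as $\eps\to0$.
\end{remark}

Interpolation then leads to the second result of \cite{Zha2021}.

\begin{theorem}[Dispersive estimates]\label{dispersive}
Let $2<q,\wt q<\infty$ and $\sigma\ge(d+1)\max(\frac12-\frac1q,\frac12-\frac1{\wt q})$. Then
\begin{align*}
\|W_t^\sigma\|_{L^{\wt q'}(X)\to L^q(X)}\lesssim
\begin{cases}
|t|^{-(d-1)\max(\frac12-\frac1q,\frac12-\frac1{\wt q})}\qquad&\textnormal{if}\quad0<|t|<1,\\
|t|^{-\frac d2}\qquad&\textnormal{if}\quad|t|\ge1,
\end{cases}
\end{align*}
and the same holds for the constant multiple $\wt W_t^\sigma$.
\end{theorem}

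The proof of Theorem \ref{main} in \cite{Zha2021} takes place on the spectral side. Low frequencies require a multidimensional stationary phase analysis. High frequencies require two representations of the spherical functions and several further splittings. The proof in \cite{AnZh2024} writes the wave operator as an integral of the Poisson operators $e^{-(s-it)D}$, following Schonbek \cite{Sch1988}, Giulini and Meda \cite{GiMe1990}, and Cowling, Giulini and Meda \cite{CGM2001,CGM2002}. It then treats three regimes, by means of stationary phase, a barycentric decomposition of the Weyl chambers and the Hadamard parametrix.

These works on the Poisson operator are the closest to ours, and we borrow their starting point. For $G$ complex, Gangolli's heat kernel formula \cite{Gan1968} gives the Poisson kernel in closed form. Our observation is that its whole singularity on the light cone then sits in one factor $(s/(s+a))^{(d+1)/2}$, with $\re a>0$, whose total variation in $s$ is bounded independently of $a$. A single integration by parts in $s$ thus applies to all $t$ and $x$ at once. It loses a power of $t$, which matters only well inside the cone, and there no cancellation is needed. Using the zero of $\gamma$ to pay for an integration by parts is a known device, which \cite{Zha2021} applies in the frequency variable. Unlike \cite{AnZh2024}, our argument does not cover real groups.

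Section \ref{preliminaries} lists the classical formulas that we use. Theorem \ref{main} is proved in Section \ref{pointwise} and Theorem \ref{dispersive} in Section \ref{section dispersive}. Section \ref{further}, on which neither proof depends, lowers the exponent $N$.

\section{Preliminaries}\label{preliminaries}

Our reference for analysis on symmetric spaces is \cite{Hel2000}. Let $G$ be a connected complex semisimple Lie group and $K$ a maximal compact subgroup. Let $\mathfrak a$ be a Cartan subspace, $\ell\ge1$ its dimension, $\Sigma^+$ a set of positive roots and $\mathfrak a^+$ the positive Weyl chamber. All roots have multiplicity $2$, so that $d=\ell+2|\Sigma^+|$ and $\rho=\sum_{\alpha\in\Sigma^+}\alpha$. Throughout the paper,
\begin{align*}
n=\tfrac{d+1}2\ge2,\qquad m=|\rho|,\qquad b=\sqrt{\wt\rho^{\,2}-m^2},\qquad r=|H_x|.
\end{align*}
Thus $D\ge m>0$ on $L^2(X)$ and $\wt D^2=D^2+b^2$. Complex powers are principal values. The notation $f\lesssim g$ means $f\le Cg$, with $C$ independent of $t$, $x$, $\im\sigma$ and of the auxiliary variables $s$, $z$, $\eps$ below.

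The spherical functions satisfy $|\varphi_\lambda|\le\varphi_0\le1$ for $\lambda\in\mathfrak a$, where
\begin{align}\label{phi0}
\varphi_0(x)=\prod_{\alpha\in\Sigma^+}\frac{\langle\alpha,H_x\rangle}{\sinh\langle\alpha,H_x\rangle}
\lesssim(1+r)^{\frac{d-\ell}2}e^{-\langle\rho,H_x\rangle}.
\end{align}
If $F$ decays exponentially, the operator $F(D)$ has the continuous kernel
\begin{align}\label{inversion}
\textnormal{const.}\int_{\mathfrak a}F\big(\sqrt{|\lambda|^2+m^2}\big)\,\varphi_\lambda(x)\prod_{\alpha\in\Sigma^+}\langle\alpha,\lambda\rangle^2\,d\lambda.
\end{align}
We need this formula only to justify analytic continuation and Fubini's theorem. The kernel of $e^{u\Delta}$, $u>0$, is given by Gangolli's formula \cite{Gan1968}:
\begin{align}\label{heat}
h_u(x)=(4\pi u)^{-\frac d2}\,e^{-m^2u-\frac{r^2}{4u}}\,\varphi_0(x).
\end{align}

Finally, let $K_\nu$ be the modified Bessel function of the second kind. For $\nu\ge\frac12$ and $w\in\mathbb C\smallsetminus(-\infty,0]$, set $\Phi_\nu(w)=(m\sqrt w)^\nu K_\nu(m\sqrt w)$. The differentiation rule and two standard integrals for $K_\nu$ \cite[\S3.71, \S6.22, \S7.3]{Wat1944} read $\Phi_{\nu+1}'=-\frac{m^2}2\Phi_\nu$ and
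\begin{align}
\Phi_\nu(w)&=2^{-\nu-1}w^\nu\int_0^\infty u^{-\nu-1}e^{-m^2u-\frac w{4u}}\,du\qquad(w>0),\label{bessel}\\
\Phi_\nu(w)&=\frac{\sqrt\pi\,e^{-m\sqrt w}}{2^\nu\,\Gamma(\nu+\frac12)}\int_0^\infty e^{-u}\,(u^2+2um\sqrt w)^{\nu-\frac12}\,du.\notag
\end{align}
Taking absolute values in the second integral gives
\begin{align}\label{bessel bound}
|\Phi_\nu(w)|\lesssim(1+|w|^{\frac12})^{\nu-\frac12}\,e^{-m\re\sqrt w}.
\end{align}
We abbreviate $\Phi=\Phi_n$.

\section{Pointwise estimates of the wave kernel}\label{pointwise}

We first compute the kernel $P_z$ of the Poisson operator $e^{-zD}$. Apart from the factor $\varphi_0$, it is the classical kernel of $e^{-z\sqrt{m^2-\Delta}}$ on $\mathbb R^d$.

\begin{lemma}\label{poisson}
Let $\re z>0$ and $w=z^2+r^2$. Then, with $c_d=2(2\pi)^{-n}$,
\begin{align}\label{poisson formula}
P_z(x)=c_d\,\varphi_0(x)\,z\,w^{-n}\,\Phi(w),
\end{align}
and
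\begin{align}\label{Phi bound}
|\Phi^{(j)}(w)|\lesssim(1+|w|^{\frac12})^{\frac d2-j}\,e^{-m\re z}\qquad(j=0,1).
\end{align}
\end{lemma}

\begin{proof}
For $z>0$, insert \eqref{heat} in the subordination formula
\begin{align*}
P_z=\frac z{2\sqrt\pi}\int_0^\infty u^{-\frac32}e^{-\frac{z^2}{4u}}\,h_u\,du
\end{align*}
and apply \eqref{bessel}. This gives \eqref{poisson formula}. Both sides are holomorphic for $\re z>0$, because $w=(z-ir)(z+ir)\notin(-\infty,0]$, so the identity extends to this half-plane. The bound \eqref{Phi bound} follows from \eqref{bessel bound} with $\nu=n-j$, since
\begin{equation*}
2(\re\sqrt w)^2=|w|+\re w\ge(|z|^2-r^2)+(\re(z^2)+r^2)=2(\re z)^2.\qedhere
\end{equation*}
\end{proof}

Next, let $\mu>0$ and $\re\sigma>0$. Multiply the two Euler integrals
\begin{align*}
(\mu\pm ib)^{-\frac\sigma2}=\frac1{\Gamma(\frac\sigma2)}\int_0^\infty s_\pm^{\frac\sigma2-1}e^{-s_\pm(\mu\pm ib)}\,ds_\pm
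\end{align*}
and substitute $s_+=su$, $s_-=s(1-u)$. The result is
\begin{align}\label{laplace}
(\mu^2+b^2)^{-\frac\sigma2}=\frac1{\Gamma(\frac\sigma2)^2}\int_0^\infty s^{\sigma-1}g(s)\,e^{-s\mu}\,ds,
\qquad
g(s)=\int_0^1(u-u^2)^{\frac\sigma2-1}e^{ibs(1-2u)}\,du.
\end{align}
For fixed $\re\sigma$, we clearly have $|g|+|g'|\lesssim1$.

Complex conjugation changes $(t,\sigma)$ into $(-t,\overline\sigma)$, so we assume from now on that $t>0$. For $0<\eps\le1$, let $\omega_{t,\eps}^\sigma$ be the kernel of $W_t^\sigma e^{-\eps D}$ and let $\wt\omega_{t,\eps}^\sigma=\gamma(\sigma)\,\omega_{t,\eps}^\sigma$. By \eqref{inversion}, \eqref{laplace} and Fubini's theorem,
\begin{align}\label{representation}
\omega_{t,\eps}^\sigma(x)=\frac I{\Gamma(\frac\sigma2)^2},
\qquad\textnormal{where}\quad
I=\int_0^\infty s^{\sigma-1}g(s)\,P_z(x)\,ds
\quad\textnormal{and}\quad z=s+\eps-it.
\end{align}

\begin{theorem}\label{estimate I}
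The following estimates hold uniformly in $0<\eps\le1$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $\re\sigma>0$ is fixed and $t\ge\max(1,2r)$, then $|I|\lesssim t^{-\frac d2}\varphi_0(x)$.
\item If $\re\sigma=n$, then for all $t>0$ and $x\in X$,
\begin{align*}
|(n-\sigma)I|\lesssim\big\{t^{-\frac{d-1}2}+(1+t+r)^{\frac12}\big\}\,\varphi_0(x).
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Here $|z|\ge t\ge\max(1,2r)$, so that $\frac34|z|^2\le|w|\le\frac54|z|^2$. Lemma \ref{poisson} gives
\begin{align*}
|P_z(x)|\lesssim|z|^{1-(d+1)+\frac d2}\,e^{-ms}\varphi_0(x)\le t^{-\frac d2}e^{-ms}\varphi_0(x),
\end{align*}
and we integrate against $s^{\re\sigma-1}ds$.

\smallskip
(ii) Factor $w=z_+z_-$, where $z_\pm=s+\eps-i(t\pm r)$. Then
\begin{align*}
I=c_d\,\varphi_0(x)\int_0^\infty s^{\sigma-n-1}A(s)B(s)\,ds,
\qquad
A(s)=g(s)\,z\,z_+^{-n}\,\Phi(w),
\qquad
B(s)=\Big(\frac s{z_-}\Big)^n.
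\end{align*}
The product $AB$ vanishes at $0$ and at $\infty$, and $|s^{\sigma-n}|=1$. An integration by parts therefore yields
\begin{align}\label{variation}
|(n-\sigma)I|\le c_d\,\varphi_0(x)\int_0^\infty|(AB)'|\,ds.
\end{align}
Write $z_-=s+a$. As $\re a=\eps>0$, we have $|z_-|^2\ge s^2+|a|^2$. Hence $|B|\le1$ and
\begin{align*}
\int_0^\infty|B'|\,ds=n\int_0^\infty\Big|\frac s{z_-}\Big|^{n-1}\frac{|a|}{|z_-|^2}\,ds
\le n\int_0^\infty\frac{|a|}{s^2+|a|^2}\,ds=\frac{n\pi}2.
\end{align*}
Since $\sup|A|\le\int_0^\infty|A'|\,ds$, the integral in \eqref{variation} is at most $(1+\frac{n\pi}2)\int_0^\infty|A'|\,ds$. Now $\partial_sw=2z$, and both $|z|$ and $|w|^{\frac12}$ are at most $|z_+|$. The product rule and \eqref{Phi bound} give
\begin{align}\label{A prime}
|A'|\lesssim|z_+|^{-n}\big\{(1+|z_+|)\,|\Phi(w)|+|z_+|^2\,|\Phi'(w)|\big\}
\lesssim\big(|z_+|^{-n}+|z_+|^{\frac12}\big)e^{-ms}.
\end{align}
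As $\frac{s+t}2\le|z_+|\le1+s+t+r$ and $n-1=\frac{d-1}2>0$, we conclude that
\begin{equation*}
\int_0^\infty|A'|\,ds\lesssim t^{-\frac{d-1}2}+(1+t+r)^{\frac12}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\re\sigma=n$. Since $\gamma(\sigma)=(n-\sigma)e^{\sigma^2}/\Gamma(n+1-\sigma)$, Stirling's formula shows that
\begin{align}\label{gamma}
\big|\gamma(\sigma)\,\Gamma(\tfrac\sigma2)^{-2}\big|\lesssim\min(1,|n-\sigma|).
\end{align}
Apply Theorem \ref{estimate I}(i) if $t\ge\max(1,2r)$, and (ii) otherwise. The expression in braces in (ii) is $\lesssim t^{-\frac{d-1}2}(1+r)^{\frac12}$ if $t<1$, and $\lesssim r^{\frac12}\lesssim t^{-\frac d2}r^n$ if $1\le t\le2r$. Thus, for every $x\in X$,
\begin{align}\label{uniform}
|\wt\omega_{t,\eps}^\sigma(x)|\lesssim\min\big(t^{-\frac{d-1}2},t^{-\frac d2}\big)\,(1+r)^n\,\varphi_0(x).
\end{align}
By \eqref{phi0}, this is the required bound with $N=d$.

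Now let $\eps\to0$. For $r\ne t$, we have $|w|\ge|t^2-r^2|>0$. By Lemma \ref{poisson} and dominated convergence, \eqref{representation} tends to the same integral with $\eps=0$, which is continuous on $\{r\ne t\}$. The kernels $\wt\omega_{t,\eps}^\sigma$ are uniformly bounded by \eqref{uniform}, and $e^{-\eps D}$ tends strongly to the identity on $L^2(X)$. Their limit is therefore the kernel of $\wt W_t^\sigma$, and it inherits \eqref{uniform}.
\end{proof}

\section{Dispersive estimates}\label{section dispersive}

As in \cite{AnPi2014,Zha2021}, we pass from kernels to operators by analytic interpolation and the Kunze-Stein phenomenon. By duality, it is enough to prove Theorem \ref{dispersive} for $\wt q\le q$. Set
\begin{align*}
\theta=1-\tfrac2q\qquad\textnormal{and}\qquad\wt\theta=1-\tfrac2{\wt q},
\end{align*}
so that $0<\wt\theta\le\theta<1$ and $\sigma\ge n\theta$. In this section, constants may depend on $q$, $\wt q$ and the real number $\sigma$. We write $\|\cdot\|_{p\to q}$ for the operator norm from $L^p(X)$ to $L^q(X)$.

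\begin{lemma}\label{interpolation}
Let $S$ be a function of $D$ with $\|S\|_{2\to2}\le2$. Assume that $\|\gamma(\zeta)\wt D^{-\zeta}S\|_{1\to\infty}\le M$ whenever $\re\zeta=n$. Then $\|\wt D^{-\sigma}S\|_{\wt q'\to q}\lesssim M^{\wt\theta}$.
\end{lemma}

\begin{proof}
The heat semigroup satisfies $\|e^{u\Delta}\|_{2\to2}\le e^{-m^2u}$, $\|e^{u\Delta}\|_{\infty\to\infty}\le1$ and, by \eqref{heat}, $\|e^{u\Delta}\|_{2\to\infty}=h_{2u}(eK)^{\frac12}\lesssim u^{-\frac d4}e^{-m^2u}$. By interpolation,
\begin{align*}
\|e^{u\Delta}\|_{q\to q}\le e^{-(1-\theta)m^2u}
\qquad\textnormal{and}\qquad
\|e^{u\Delta}\|_{2\to q}\lesssim u^{-\frac{d\theta}4}e^{-m^2u}.
\end{align*}
Hence $\wt D^{-\delta}=\Gamma(\frac\delta2)^{-1}\int_0^\infty u^{\frac\delta2-1}e^{-b^2u}e^{u\Delta}\,du$ is bounded on $L^q$ if $\delta>0$, and from $L^2$ to $L^q$ if $\delta>\frac{d\theta}2$. The first fact reduces the lemma to $\sigma=n\theta$. The second one gives $\|\wt D^{-n\theta}S\|_{2\to q}\lesssim1$.

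The analytic family $\gamma(\zeta)\wt D^{-\zeta}S$ is uniformly bounded on $L^2$ for $0\le\re\zeta\le n$, and $\gamma(n\theta)\ne0$. Stein's interpolation theorem \cite[Chap.~V, \S4]{StWe1971} gives $\|\wt D^{-n\theta}S\|_{q'\to q}\lesssim M^\theta$. We conclude by the Riesz-Thorin theorem between the last two bounds, with parameter $\wt\theta/\theta$.
\end{proof}

\begin{lemma}\label{KS}
For every $L\ge0$, convolution with $\kappa(x)=(1+r)^L\varphi_0(x)$ is bounded from $L^{\wt q'}(X)$ to $L^q(X)$.
\end{lemma}

\begin{proof}
In the Cartan decomposition, the Haar measure has density $O(e^{2\langle\rho,H\rangle})$, and $\langle\rho,H\rangle\gtrsim|H|$ on $\overline{\mathfrak a^+}$. So \eqref{phi0} shows that $\kappa$ belongs to every Lebesgue space of exponent greater than $2$. The Kunze-Stein theorem \cite{Cow1978} states that convolution is bounded from $L^2(G)\times L^p(G)$ to $L^2(G)$ for $1\le p<2$. Bilinear interpolation with $L^1*L^\infty\subset L^\infty$ gives $L^{\wt q'}*L^{p\wt q/2}\subset L^{\wt q}$. Taking $p$ close to $2$, we see that convolution with $\kappa$ is bounded from $L^{\wt q'}$ to $L^{\wt q}$. It is bounded from $L^{\wt q'}$ to $L^\infty$ by H\"older's inequality, and $\wt q\le q<\infty$.
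\end{proof}

\subsection{Small time dispersive estimate}

\begin{proof}[Proof of Theorem \ref{dispersive} for $0<t<1$]
By Theorem \ref{main}, Lemma \ref{interpolation} applies to $S=e^{itD}$ with $M\lesssim t^{-\frac{d-1}2}$. Therefore
\begin{equation*}
\|W_t^\sigma\|_{\wt q'\to q}\lesssim t^{-\frac{d-1}2\wt\theta}\le t^{-(d-1)(\frac12-\frac1q)}.\qedhere
\end{equation*}
\end{proof}

\subsection{Large time dispersive estimate}

\begin{proof}[Proof of Theorem \ref{dispersive} for $t\ge1$]
Define $\eps\in(0,1]$ by $\eps^{\wt\theta}=t^{-\frac d2}$ and write
\begin{align*}
W_t^\sigma=W_t^\sigma e^{-\eps D}+\wt D^{-\sigma}S,
\qquad S=e^{itD}(1-e^{-\eps D}).
\end{align*}

The first term has kernel $\omega_{t,\eps}^\sigma$. If $r\le\frac t2$, this kernel is $O(t^{-\frac d2}\varphi_0(x))$ by Theorem \ref{estimate I}(i). If $r\ge\frac t2$, we use $|z_-|\ge\eps$ and $|z_+|\ge1$ in Lemma \ref{poisson} and get $|P_z(x)|\lesssim\eps^{-n}|z_+|^{\frac12}e^{-ms}\varphi_0(x)$. Since $\eps^{-n}$ is a fixed power of $t\le2r$, there is a constant $L$ such that
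\begin{align*}
|\omega_{t,\eps}^\sigma(x)|\lesssim\eps^{-n}r^{\frac12}\varphi_0(x)\lesssim t^{-\frac d2}(1+r)^L\varphi_0(x).
\end{align*}
By Lemma \ref{KS}, the first term has norm $O(t^{-\frac d2})$.

For the second term, let $\re\zeta=n$. The kernel of $\gamma(\zeta)\wt D^{-\zeta}S$ is $\wt\omega_t^\zeta-\wt\omega_{t,\eps}^\zeta$, and we claim that it is $O(\eps)$, uniformly in $x$ and $\zeta$. If $r\ge\frac t2$, both kernels are exponentially small in $t$ by \eqref{uniform} and \eqref{phi0}. If $r\le\frac t2$, then for $\re z>0$ and $\im z=-t$ we have $|z|\ge1$ and $\frac34|z|^2\le|w|\le\frac54|z|^2$, so that Lemma \ref{poisson} gives
\begin{align*}
|\partial_zP_z(x)|\lesssim|z|^{-2n}|\Phi(w)|+|z|^{2-2n}|\Phi'(w)|\lesssim e^{-m\re z}.
\end{align*}
Thus $|P_{s-it}(x)-P_{s+\eps-it}(x)|\lesssim\eps\,e^{-ms}$, and the claim follows from \eqref{representation} and \eqref{gamma}. Lemma \ref{interpolation} now yields $\|\wt D^{-\sigma}S\|_{\wt q'\to q}\lesssim\eps^{\wt\theta}=t^{-\frac d2}$.
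\end{proof}

\begin{remark}
The Strichartz inequalities and the well-posedness results in \cite[Sect.~5]{Zha2021} are consequences of Theorem \ref{dispersive}. Their derivation is unchanged.
\end{remark}

\section{Further results on the polynomial factor}\label{further}

The size of $N$ plays no role in the applications, and we made no effort to keep it small. The estimates stated in \cite[Sect.~3]{Zha2021} give Theorem \ref{main} with the spatial weight $\varphi_0(x)$ in small time and $(1+r)^k\varphi_0(x)$, $k\ge\frac d2$, in large time. A closer look at \eqref{variation} recovers the first weight and improves the second.

\begin{theorem}
For $\re\sigma=\frac{d+1}2$ and $x\in X$,
\begin{align*}
|\wt\omega_t^\sigma(x)|\lesssim\varphi_0(x)
\begin{cases}
|t|^{-\frac{d-1}2}\qquad&\textnormal{if}\quad t\ne0,\\
|t|^{-\frac d2}(1+r)^{\frac12}\qquad&\textnormal{if}\quad|t|\ge1.
\end{cases}
\end{align*}
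\end{theorem}

\begin{proof}
Let $t>0$. The second bound follows from the first if $t\le2r$, and from Theorem \ref{estimate I}(i) otherwise. By \eqref{variation} and \eqref{gamma}, it remains to show that $\int_0^\infty|(AB)'|\,ds\lesssim t^{1-n}$. Set
\begin{align*}
\beta=\frac s{|z_-|}\le1
\qquad\textnormal{and}\qquad
v=\beta\,|w|^{\frac12}=s\,\Big|\frac{z_+}{z_-}\Big|^{\frac12}\ge s.
\end{align*}
The cosine is positive and concave on $(-\frac\pi2,\frac\pi2)$, so
\begin{align*}
\re\sqrt w=|w|^{\frac12}\cos\frac{\arg z_++\arg z_-}2\ge\frac12|w|^{\frac12}\cos(\arg z_-)\ge\frac v2.
\end{align*}
Hence \eqref{bessel bound} gives $\beta^{\frac d2-j}|\Phi^{(j)}(w)|\lesssim(1+v)^{\frac d2}e^{-\frac{mv}2}\lesssim e^{-\frac{mv}4}$ for $j=0,1$. We combine this with the first inequality in \eqref{A prime} and with
\begin{align*}
|B|=\beta^n,\qquad|B'|=n\beta^{n-1}\frac{|a|}{|z_-|^2},\qquad\beta|z_+|=\frac{v^2}s,\qquad|z_+|\ge\frac{s+t}2.
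\end{align*}
We obtain
\begin{align*}
|AB'|\lesssim t^{1-n}\frac{|a|}{s^{\frac12}(s^2+|a|^2)^{\frac34}},
\qquad
|A'B|\lesssim(s+t)^{-n}+t^{1-n}\Big(e^{-\frac{ms}4}+\frac{v^2}s\,e^{-\frac{mv}4}\Big).
\end{align*}
Each term has integral $O(t^{1-n})$ over $(0,\infty)$. For the first one, rescale $s$ by $|a|$. For the last one, logarithmic differentiation gives $\frac{v'}v\ge\frac1s-\frac1{2|z_-|}\ge\frac1{2s}$, so that $\frac{v^2}s\,ds\le2v\,dv$. The other two are immediate.
\end{proof}

\end{document}
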